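\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\title{Short proofs for measures and orbits\\ on Noetherian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of Gignac's theorems that the finite signed Borel measures on a Zariski space are sums of Dirac masses, that they form the dual of a space of semicontinuous functions, and that bounded sequences of them have weakly convergent subsequences. All three come from one identity, proved by a single Noetherian induction. We also prove the equidistribution of forward and reverse orbits by a direct count, and deduce the classification of ergodic measures.
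\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proofs of the main results of Gignac \cite{Gig} on measures and dynamics on Noetherian spaces. The motivating example is an algebraic variety with its Zariski topology, where these results govern the growth of multiplicities along an orbit and the frequency of its visits to a subvariety (see \cite{Fav}, \cite{Din} and \cite{Xie}).

A topological space is \emph{Noetherian} if each nonempty family of closed sets has a minimal member. We call a closed set \emph{irreducible} if it is nonempty and is not the union of two proper closed subsets. Each closed set in a Noetherian space is the union of finitely many maximal irreducible closed subsets, its \emph{components}.

\begin{Def}
A \emph{Zariski space} is a Noetherian space in which each irreducible closed set is the closure of exactly one point, called its \emph{generic point}.
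\end{Def}

We state the results for a nonempty Zariski space $X$, with the lettering of \cite{Gig}. The first three are proved below in the greater generality in which they appear there. Let $\M(X)$ be the space of finite signed Borel measures on $X$. In \S2 we prove the basic structure theorem.

\begin{letthm}[Gignac]\label{A}
For each $\mu\in\M(X)$ there is exactly one absolutely summable family of real numbers $(c_x)_{x\in X}$ such that $\mu=\sum_x c_x\delta_x$.
\end{letthm}

Let $SC(X)$ be the space of differences of bounded upper semicontinuous functions on $X$, normed by the supremum. Its continuous dual is identified in \S3.

\begin{letthm}[Gignac]\label{B}
Integration defines an isomorphism from $\M(X)$ onto $SC(X)^*$.
\end{letthm}

The weak-$*$ and norm topologies of $SC(X)^*$ become the \emph{weak} and \emph{strong} topologies of $\M(X)$. The subject of \S4 is the following.

\begin{letthm}[Gignac]\label{C}
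A subset of $\M(X)$ that is strongly bounded and weakly closed is weakly compact and weakly sequentially compact.
\end{letthm}

Gignac proves Theorem~\ref{A} by characterizing the Borel sets, establishing a uniqueness lemma, summing a candidate series of Dirac masses, and comparing that series with $\mu$. This takes three Noetherian inductions, and the last two steps are repeated for Theorem~\ref{B}. For varieties, Xie \cite[Theorem 1.12]{Xie} passes to the compact constructible topology and uses inner regularity to show that its Radon measures are atomic. That statement is an instance of Rudin's theorem \cite{Rud} on compact spaces without perfect subsets.

Our proof works with the values of $\mu$ on closed sets alone. We keep Gignac's coefficients and show directly that those belonging to a closed set add up to its mass (Lemma~\ref{key}). The terms are nonnegative, so summability is a consequence of the identity and needs no proof of its own. No atom has to be located or subtracted, and no second topology enters. Since countable additivity is not used, the same identity gives Theorem~\ref{B}. Its analogue for finite distributive lattices is classical; see Rota \cite{Rot}.

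For Theorem~\ref{C}, the transfinite construction of a subsequence and its limit in \cite{Gig} is replaced by one observation: a cluster point that is maximal on closed sets is the limit of a subsequence. Looking for a cluster point singled out by countably many conditions is a familiar device. Here Lemma~\ref{key} supplies the conditions.

The remaining results concern a continuous map $f\colon X\to X$. By a \emph{cycle measure} we mean a measure $r^{-1}(\delta_{y_1}+\cdots+\delta_{y_r})$, where $y_1,\dots,y_r$ is a periodic cycle of $f$.

\begin{letthm}[Gignac]\label{D}
A Borel probability measure is $f$-ergodic if and only if it is a cycle measure.
\end{letthm}

\begin{letthm}[Favre]\label{E}
Let $x\in X$, and let $L$ be the smallest closed set containing all but finitely many terms of the sequence $f^n(x)$. The generic points of the components of $L$ form a periodic cycle, and $N^{-1}\sum_{n=0}^{N-1}f^n_*\delta_x$ tends weakly to its cycle measure.
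\end{letthm}

\begin{letthm}[Gignac]\label{F}
Let $x_0,x_{-1},x_{-2},\dots$ satisfy $f(x_{-n})=x_{-n+1}$ for $n\geq1$, and let $L$ be the closure of this sequence. The generic points of the components of $L$ form a periodic cycle, and $N^{-1}\sum_{n=0}^{N-1}\delta_{x_{-n}}$ tends weakly to its cycle measure.
\end{letthm}

In \cite{Gig} the last two theorems rest on Theorem~\ref{C} and the classification of invariant measures; Petsche \cite{Pet} and Xie \cite{Xie} also treat orbits in varieties through invariant measures. In \S5 we prove both theorems at once by counting visits. The idea of intersecting a minimal closed set of positive density with its preimages is due to Bell, Ghioca and Tucker \cite[Proposition 3.1]{BGT}, who use it to find an arithmetic progression of return times. We show that such a minimal set is already a component of $L$. This identifies the limit, and makes their second Noetherian induction unnecessary. Theorem~\ref{D} follows in \S6. We do not revisit the extension of Dinh's work \cite{Din} that closes \cite{Gig}.

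Only textbook facts are assumed. Chief among them are the Jordan decomposition of a signed measure, the Banach--Alaoglu theorem, and the following case of the $\pi$--$\lambda$ theorem: \emph{two finite signed Borel measures that agree on all closed sets are equal}.

\section{Decomposition of Borel measures}

In this section $X$ is any nonempty Noetherian space, and $\sE$ is the set of its irreducible closed subsets. A \emph{valuation} is a monotone function $m$ from the closed subsets of $X$ to $[0,\infty)$ such that
\[
m(\emptyset)=0,\qquad m(Y\cup Y')+m(Y\cap Y')=m(Y)+m(Y').
\]

\begin{lem}\label{key}
Let $m$ be a valuation, and for $E\in\sE$ put
\[
c_E=m(E)-\sup\{m(F):F\subsetneq E\text{ closed}\}\geq0.
\]
Then $m(Y)=\sum_{E\subseteq Y}c_E$ for every closed set $Y$.
\end{lem}

\begin{proof}
Call the sum $s(Y)\in[0,\infty]$. By Noetherian induction we may assume that $s=m$ on the proper closed subsets of $Y$. The case $Y=\emptyset$ is clear.

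Suppose $Y=Y_1\cup Y_2$ with $Y_1,Y_2\subsetneq Y$ closed. Each irreducible $E\subseteq Y$ lies in $Y_1$ or $Y_2$, so $s(Y)+s(Y_1\cap Y_2)=s(Y_1)+s(Y_2)$. The same relation holds for $m$, so $s(Y)=m(Y)$.

Suppose $Y$ is irreducible. Then any finitely many $E\subsetneq Y$ lie in one proper closed subset $F$ of $Y$, namely their union. Hence
\[
s(Y)=c_Y+\sup_{F\subsetneq Y}s(F)=c_Y+\sup_{F\subsetneq Y}m(F)=m(Y).\qedhere
\]
\end{proof}

To state Theorem~\ref{A} in the absence of generic points, we recall the Dirac masses of \cite{Gig}. Let $\sF$ consist of those $E\in\sE$ that are not countable unions of proper closed subsets. Given $E\in\sF$, call $A\subseteq X$ \emph{thin} if countably many proper closed subsets of $E$ cover $A\cap E$. The thin sets form a $\sigma$-ideal not containing $X$. Thus the thin sets and their complements form a $\sigma$-algebra, on which the function equal to $0$ on thin sets and $1$ on their complements is a probability measure. This $\sigma$-algebra contains the closed sets, so we obtain a Borel measure $\delta_E$. For closed $Y$ we have $\delta_E(Y)=1$ if $E\subseteq Y$, and $\delta_E(Y)=0$ otherwise.

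\begin{thm}\label{general}
For each $\mu\in\M(X)$ there is exactly one absolutely summable real family $(c_E)_{E\in\sF}$ with $\mu=\sum_E c_E\delta_E$. If $\mu$ is positive, then all $c_E\geq0$.
\end{thm}

\begin{proof}
For existence we may assume that $\mu$ is positive, by the Jordan decomposition. Apply Lemma~\ref{key} to its values on closed sets. A set $E\in\sE\smallsetminus\sF$ is an increasing union of a sequence of proper closed subsets, so $c_E=0$ by countable additivity. Therefore $\mu$ and $\sum_{E\in\sF}c_E\delta_E$ agree on closed sets, and so are equal.

For uniqueness, suppose $\sum a_E\delta_E=0$ with some coefficient nonzero. Evaluating on a minimal $E$ with $a_E\neq0$ gives $a_E=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In a Zariski space $x\mapsto\cl{x}$ is a bijection from $X$ to $\sE$. No proper closed subset of $\cl{x}$ contains $x$, so $\sE=\sF$. Finally $\delta_{\cl{x}}=\delta_x$, since these measures agree on closed sets. Now apply Theorem~\ref{general}.
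\end{proof}

\section{Duality with semicontinuous functions}

As in \cite{Gig}, a Noetherian space is called \emph{complete} if $\sE=\sF$. We have just seen that Zariski spaces are complete. Let $V\subseteq SC(X)$ be the span of the characteristic functions $\chi_Y$ of closed sets. We use the following approximation from \cite{Gig}.

\begin{lem}\label{dense}
The subspace $V$ is dense in $SC(X)$.
\end{lem}

\begin{proof}
Let $g$ be bounded and upper semicontinuous, and let $\varepsilon>0$. The function $\varepsilon\lfloor g/\varepsilon\rfloor$ is within $\varepsilon$ of $g$. It is a finite linear combination of the functions $\chi_{\{g\geq k\varepsilon\}}$, $k\in\Z$, so it lies in $V$.
\end{proof}

The next theorem contains Theorem~\ref{B}.

\begin{thm}\label{dual}
If $X$ is complete, integration maps $\M(X)$ bijectively onto $SC(X)^*$. The measure representing $\varphi\in SC(X)^*$ is a difference of two positive measures of mass at most $\|\varphi\|$.
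\end{thm}

\begin{proof}
Integration against a finite measure is a bounded functional. It determines the measure on closed sets, so the map is injective.

Let $\varphi\in SC(X)^*$. We first split $\varphi$ into positive parts in the usual way. Call a set \emph{constructible} if it is a finite Boolean combination of closed sets. Since $V$ contains $1$ and is stable under products, it contains $\chi_C$ for each constructible $C$. Put
\[
m^\pm(C)=\sup\{\pm\varphi(\chi_D):D\subseteq C\text{ constructible}\}\in[0,\|\varphi\|].
\]
Both functions are finitely additive, because the parts of $D$ in two disjoint constructible sets can be chosen independently. Replacing $D$ by $C\smallsetminus D$ shows that $m^+(C)-\varphi(\chi_C)=m^-(C)$.

On closed sets $m^+$ and $m^-$ are therefore valuations. By Lemma~\ref{key} and completeness, they agree there with positive measures $\mu^\pm=\sum_{E\in\sE}c_E^\pm\delta_E$, of mass $m^\pm(X)\leq\|\varphi\|$. Integration against $\mu^+-\mu^-$ agrees with $\varphi$ on $V$, and hence on $SC(X)$ by Lemma~\ref{dense}.
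\end{proof}

\section{Weak compactness of measures}

\begin{thm}\label{compact}
Theorem~\ref{C} holds for every complete Noetherian space $X$.
\end{thm}

\begin{proof}
Compactness follows from Theorem~\ref{dual} and the Banach--Alaoglu theorem. It remains to extract a weakly convergent subsequence from a strongly bounded sequence $(\mu_n)$. By the last assertion of Theorem~\ref{dual}, we may assume that the $\mu_n$ are positive.

The set $K$ of weak cluster points of $(\mu_n)$ is nonempty and compact, and each of its members is a valuation on closed sets. Order $K$ by declaring $\mu\preceq\nu$ when $\mu(Y)\leq\nu(Y)$ for all closed $Y$. The sets $\{\nu\in K:\mu\preceq\nu\}$ are closed, so every chain has an upper bound by compactness. Zorn's lemma gives a maximal $\mu\in K$.

Apply Lemma~\ref{key} to $\mu$, and let $\sC$ be the family of finite unions of sets $E$ with $c_E>0$, the empty union included. This family is countable, since $\sum c_E=\mu(X)<\infty$, and the lemma gives
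\[
\mu(Y)=\sup\{\mu(F):F\in\sC,\ F\subseteq Y\}\qquad\text{for all closed }Y.
\]
As $\mu$ is a cluster point and $\sC$ is countable, there is a subsequence with $\mu_{n_k}(F)\to\mu(F)$ for every $F\in\sC$. Any cluster point $\nu$ of this subsequence lies in $K$ and agrees with $\mu$ on $\sC$. Since $\nu$ is monotone, the displayed formula gives $\mu\preceq\nu$, and so $\nu=\mu$. The subsequence lies in a compact set and has $\mu$ as its only cluster point. It therefore converges to $\mu$.
\end{proof}

\section{Limiting distribution of orbits}

From now on $X$ is a Zariski space and $f\colon X\to X$ is continuous. To treat both directions of time together, let $I$ be either $\{0,1,2,\dots\}$ or $\{0,-1,-2,\dots\}$. Fix points $(x_n)_{n\in I}$ with $f(x_n)=x_{n+1}$ whenever $n,n+1\in I$.

The closed sets that contain $x_n$ for all but finitely many $n$ are stable under finite intersections, so there is a smallest one, $L$. Since $f^{-1}(L)$ is one of them, $f(L)\subseteq L$. For a reverse orbit it follows that $L$ contains every $x_n$, and so is the closure of the orbit. Thus $L$ is the set named in Theorem~\ref{E} or Theorem~\ref{F}.

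For $A\subseteq X$, define the upper density of visits to $A$ by
\[
d(A)=\limsup_{N\to\infty}\frac1N\,\#\{n\in I:|n|<N,\ x_n\in A\}.
\]
The function $d$ is monotone and finitely subadditive, with $d(X)=1$ and $d(f^{-1}(A))=d(A)$.

\begin{lem}\label{minimal}
Let $E$ be minimal among the closed sets with $d(E)>0$. Then $E$ is the closure of a periodic point, whose cycle is the set of generic points of the components of $L$. This cycle can be listed as a periodic sequence $(y_n)_{n\in\Z}$, with $f(y_n)=y_{n+1}$, so that $x_n\in\cl{y_n}$ for all but finitely many $n\in I$.
\end{lem}

\begin{proof}
By subadditivity $E$ is irreducible. Let $y$ be its generic point, and suppose that $f^k(y)\notin E$ for all $k\geq1$. Each $E\cap f^{-k}(E)$ is then a proper closed subset of $E$, so it has density zero. For every $q\geq1$, the set
\[
W=E\smallsetminus\bigl(f^{-1}(E)\cup\dots\cup f^{-q}(E)\bigr)
\]
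thus has $d(W)=d(E)$. But any two visits to $W$ are more than $q$ steps apart. So $d(E)\leq1/q$ for every $q$, which is absurd.

Hence $E'=\cl{f^k(y)}$ lies in $E$ for some $k\geq1$. Since $E\subseteq f^{-k}(E')$, we have $d(E')>0$. Minimality gives $E'=E$, that is, $f^k(y)=y$.

Let $r$ be the period of $y$. Some residue class modulo $r$ contains infinitely many $n$ with $x_n\in E$. List the cycle so that $y_n=y$ on this class. The relation $x_n\in\cl{y_n}$ then holds for infinitely many $n\in I$, and by continuity it passes from $n$ to $n+1$. For either choice of $I$, it therefore holds for all but finitely many $n$.

It follows that $L\subseteq\cl{y_1}\cup\dots\cup\cl{y_r}$. On the other hand $d(E\cap L)=d(E)$, so $y\in L$ by minimality. As $f(L)\subseteq L$, the inclusion is an equality. Finally, if $y_{j+i}\in\cl{y_j}$ with $i\geq0$, then repeated application of $f^i$ gives
\[
\cl{y_j}\supseteq\cl{y_{j+i}}\supseteq\dots\supseteq\cl{y_{j+ri}}=\cl{y_j},
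\]
so $y_{j+i}=y_j$. None of the $r$ sets $\cl{y_j}$ contains another, and so they are the components of $L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{E} and~\ref{F}]
Since $d(X)=1$, Lemma~\ref{minimal} applies to some $E$ and provides the cycle $(y_n)$, of period $r$. The lemma also shows that every closed set of positive density meets this cycle: it contains a minimal such set, whose generic point is that of a component of $L$.

Fix a closed set $Y$ and a residue $j$ modulo $r$. If $y_j\in Y$, then $x_n\in Y$ for all but finitely many $n\equiv j$. If $y_j\notin Y$, then $Y\cap\cl{y_j}$ misses the cycle, so it has density zero. In that case the $n\equiv j$ with $x_n\in Y$ form a set of density zero. Altogether, $\chi_Y(x_n)=\chi_Y(y_n)$ for all $n\in I$ outside a set of density zero. Hence
\[
\frac1N\sum_{n\in I,\ |n|<N}\tau(x_n)\longrightarrow\frac1r\sum_{j=1}^r\tau(y_j)
\]
for $\tau=\chi_Y$. The averages are functionals of norm one, so Lemma~\ref{dense} extends this to all $\tau\in SC(X)$.
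\end{proof}

\section{Ergodic measures}

An $f$-invariant Borel probability measure is \emph{ergodic} if every Borel set $A$ with $f^{-1}(A)=A$ has measure $0$ or $1$.

\begin{proof}[Proof of Theorem~\ref{D}]
A cycle measure is invariant. It is ergodic because a set $A$ with $f^{-1}(A)=A$ contains all of the cycle or none of it.

Conversely, let $\mu$ be ergodic. By Theorem~\ref{general} there are $z\in X$ and $c>0$ with $\mu\geq c\delta_z$, so $z$ belongs to every Borel set of full measure. For $x\in X$, let $\nu_x$ be the cycle measure given by Theorem~\ref{E}. If $Y$ is closed, the function
\[
x\longmapsto\nu_x(Y)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\chi_Y(f^n(x))
\]
is Borel and $f$-invariant, and its integral is $\mu(Y)$ by bounded convergence. By ergodicity it equals $\mu(Y)$ on a Borel set of full measure, and in particular at $z$. Thus $\mu$ and $\nu_z$ agree on closed sets, and $\mu=\nu_z$.
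\end{proof}

\begin{thebibliography}{BGT15}

\bibitem[BGT15]{BGT}
J.~P. Bell, D.~Ghioca and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328. Numbering as in arXiv:1401.6659.

\bibitem[Din09]{Din}
T.-C. Dinh, \emph{Analytic multiplicative cocycles over holomorphic dynamical systems}, Complex Var. Elliptic Equ. \textbf{54} (2009), 243--251. arXiv:0805.2682.

\bibitem[Fav00]{Fav}
C.~Favre, \emph{Dynamique des applications rationnelles}, Ph.D. thesis, Universit\'e Paris-Sud, 2000.

\bibitem[Gig14]{Gig}
W.~Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. \textbf{24} (2014), 1770--1793. Lettering as in arXiv:1202.0793.

\bibitem[Pet15]{Pet}
C.~Petsche, \emph{On the distribution of orbits in affine varieties}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2231--2241. arXiv:1401.3425.

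\bibitem[Rot71]{Rot}
G.-C. Rota, \emph{On the combinatorics of the Euler characteristic}, in Studies in Pure Mathematics (presented to Richard Rado), Academic Press, 1971, 221--233.

\bibitem[Rud57]{Rud}
W.~Rudin, \emph{Continuous functions on compact spaces without perfect subsets}, Proc. Amer. Math. Soc. \textbf{8} (1957), 39--42.

\bibitem[Xie23]{Xie}
J.~Xie, \emph{Remarks on algebraic dynamics in positive characteristic}, J. Reine Angew. Math. \textbf{797} (2023), 117--153. arXiv:2107.03559.

\end{thebibliography}

\end{document}
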